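\documentclass[aps,pra,preprint,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\Lper}{\mathcal L}
\newcommand{\rb}{{\bf r}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title{The rotating attractive Bose gas in two dimensions: sharp bounds on its fragmentation from weak coupling to collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harmonically trapped bosons with infinitesimal attraction carry angular momentum in their centre of mass, and their natural occupations are binomial. For finite attraction, a best-mean-field analysis predicts instead that all but two particles share one orbital. Here we treat the two-dimensional many-body problem without an ansatz or a truncated basis, for attractive pair potentials that are mixtures of Gaussians. For every particle number $N$, angular momentum $L$ and interaction strength, we prove that the occupations of the exact ground state are strictly majorized by the binomial law. Attraction can therefore only increase the fragmentation, and the bound is optimal. In the large-$N$ contact limit we express the natural orbitals and occupations through the non-rotating condensate. The critical coupling $\la_c$ does not depend on $L$, and as it is approached at fixed $L/N>0$ the condensate fraction vanishes as $(\la_c-\la)^{1/4}\sqrt{N/L}$.
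\end{abstract}

\maketitle

\section{Introduction}
A repulsive condensate takes up angular momentum by forming vortices. An attractive one has a cheaper option, which is to orbit the centre of the trap as a whole. Its one-particle density matrix then has several macroscopic eigenvalues, so the gas is fragmented \cite{Mueller}. The attraction also contracts the cloud and eventually makes it collapse. This paper is about how the two effects are related.

Wilkin, Gunn and Smith \cite{Wilkin} solved the two-dimensional problem for infinitesimal contact attraction, where only the lowest Landau level (LLL) matters (see also Ref.~\cite{Mottelson}). They found the natural occupations
\begin{equation}
b(m)=\binom{L}{m}\eta^m(1-\eta)^{L-m},\qquad \eta=\frac1N,\qquad m=0,\dots,L.
\label{binom}
\end{equation}
From this model and one with harmonic forces, they proposed that rotating attractive bosons in general fail to condense and keep their angular momentum in the centre of mass. Pethick and Pitaevskii \cite{Pethick} pointed out that the internal state may still be condensed, and Jackson \emph{et al.} \cite{Jackson} that the fragmentation depends on the symmetry of the trap. At finite coupling, centre-of-mass rotation has been found in variational and numerical mean-field studies \cite{Lundh,Suchorowski}.

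The fragmentation at finite coupling was addressed by Tsatsos \cite{Tsatsos}, who minimized the energy over single permanents of LLL orbitals with a common variable width. For $L\gtrsim2\sqrt N$ this best mean field (BMF) has $N-2$ particles in one orbital, and its critical coupling grows linearly with $L/N$. That work left open whether these occupations persist at the many-body level.

We answer this question. For a class of attractive potentials that includes Gaussians of any range and depth, we show that Eq.~\eqref{binom} is the \emph{least} fragmented distribution possible, for all $N$ and $L$. We also show that the fragmentation becomes complete as the cloud collapses, and we find the law by which it does so. To the best of our knowledge these results are new. As a preliminary step we prove the expected centre-of-mass form of the ground state, since the rest depends on it.

Section~\ref{system} defines the model. In Sec.~\ref{energy} we write the ground state as a mixture of Gaussians and obtain its energy. The bounds on the occupations are proved in Sec.~\ref{frag}, with one elementary inequality left to the Appendix. Section~\ref{stability} treats the contact limit and the collapse. We compare with earlier work in Sec.~\ref{compare} and conclude in Sec.~\ref{conclusions}.

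\section{The system \label{system}}
In oscillator units, $N\ge2$ bosons in the plane are described by $H=H_0+W$, with
\begin{equation}
H_0=\frac12\sum_{i=1}^N\left(-\nabla_i^2+\rb_i^2\right),\qquad W=\sum_{i<j}v(|\rb_i-\rb_j|).
\end{equation}
A bare delta function does not define a many-body problem in two dimensions, and it is commonly replaced by a narrow Gaussian \cite{Doganov}. We allow any potential
\begin{equation}
v(r)=-\int_{(0,\infty)}e^{-sr^2/2}\,d\mu(s),
\label{class}
\end{equation}
where $\mu$ is a nonzero finite positive measure. Besides Gaussian wells, this includes the shapes $-e^{-r}$ and $-(1+r^2)^{-p}$ with $p>0$. No smallness is assumed.

We write $z_j=x_j+iy_j$, $z=(z_1,\dots,z_N)^T$, ${\bf e}=(1,\dots,1)^T$ and $Z={\bf e}^Tz$. The lowest energy at total angular momentum (AM) $L\ge0$ is $E_L$, and $\Lper=L/N$.

Let $\gamma$ be the one-particle density matrix of a state with definite AM, normalized to unit trace. Its eigenvalues $\rho_1\ge\rho_2\ge\dots$ are the natural occupations, and $\rho_1$ is the condensate fraction. Let $P(m)$ be the probability that one particle has AM $m\in\mathbb Z$.

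For a probability distribution $p$, let $S_k(p)$ be the sum of its $k$ largest entries. One says that $p$ is \emph{majorized} by $p'$, written $p\prec p'$, if $S_k(p)\le S_k(p')$ for all $k$. The Shannon and R\'enyi entropies of $p$ are then at least those of $p'$ \cite{Marshall}. Since $\gamma$ commutes with the one-particle AM, any $k$ natural orbitals can be taken to lie in at most $k$ AM sectors. Hence
\begin{equation}
\rho\prec P.
\label{rhoP}
\end{equation}
We shall use the convexity of $S_k$ and two further facts.

(i) \emph{If $p\prec b$ and $g$ is a probability distribution on $\mathbb Z$, then $p*g\prec b$. If $g$ has infinite support, then $S_k(p*g)<S_k(b)$ for all $k\ge1$.} Indeed, for a set $I$ of $k$ integers, $(p*g)(I)=\sum_jg(j)\,p(I-j)$. Each $p(I-j)$ is at most $S_k(b)$, and it tends to zero as $|j|\to\infty$.

(ii) \emph{If $T(m,j)\ge0$, $\sum_mT(m,j)=1$ and $\sum_jT(m,j)\le1$, then $Tb\prec b$.} Indeed, $(Tb)(I)=\sum_jt_jb(j)$ with $0\le t_j\le1$ and $\sum_jt_j\le k$.

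\section{Energy of the ground states \label{energy}}
\subsection{Zero Angular Momentum}
Let $\mathcal K$ be the set of real symmetric $N\times N$ matrices with nonpositive off-diagonal entries and zero row sums. For $K\in\mathcal K$ we have
\begin{equation}
z^\dagger Kz=\sum_{i<j}c_{ij}|z_i-z_j|^2,\qquad c_{ij}=-K_{ij}\ge0,
\end{equation}
and we put $g_K(z)=\exp[-z^\dagger(1+K)z/2]$. The absolute ground state $\Psi_0$ of $H$ is positive and nondegenerate, so it is bosonic and has $L=0$. We show that
\begin{equation}
\Psi_0=\int_{\mathcal K}g_K\,d\nu(K)
\label{mixture}
\end{equation}
for a finite positive measure $\nu$ that gives positive weight to $\{c_{12}>0\}$. The idea of expanding an attractive interaction into a positive mixture of Gaussians is familiar from the polaron problem \cite{Mukherjee,Desio}.

Since $W$ is bounded, the Dyson series of $e^{-tH}$ converges in norm. By Eq.~\eqref{class} it reads
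\begin{equation}
e^{-tH}=\int U_\omega\,d\omega,
\label{dyson}
\end{equation}
where $d\omega$ is a finite positive measure on \emph{histories} $\omega$. Each $U_\omega$ is a product of free evolutions of total duration $t$, separated by \emph{kicks}, i.e., multiplications by some $e^{-s|z_i-z_j|^2/2}$.

A kick acts on $g_K$ by adding $s$ to $c_{ij}$. For the free evolution, we complete the square in the Mehler kernel. For any polynomial $f$ in $z$ and $\bar z$ this gives
\begin{equation}
e^{-tH_0}(fg_K)(z)=e^{-Nt}(\det J)\,g_{K_t}(z)\,\mathbb E f(e^{-t}Jz+\xi),
\label{flow}
\end{equation}
where
\begin{equation}
\chi=\frac{1-e^{-2t}}2,\qquad J=(1+\chi K)^{-1},\qquad K_t=e^{-2t}\,\frac{1-J}{\chi}.
\label{Kt}
\end{equation}
Here $\xi$ is a centred, phase-invariant complex Gaussian vector with $\mathbb E\,\xi\xi^\dagger=2\chi J$.

The matrix $1+\chi K$ is strictly diagonally dominant and has nonpositive off-diagonal entries. Its Neumann series about the diagonal shows that $J_{ij}\ge0$, and that $J_{ij}>0$ if $c_{ij}>0$. Also $J{\bf e}={\bf e}$. Thus $K_t\in\mathcal K$, and positive couplings remain positive.

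It follows that
\begin{equation}
\psi_t=\frac{e^{-t(H-E_0)}g_0}{\langle\Psi_0|g_0\rangle}=\int_{\mathcal K}g_K\,d\nu_t(K)
\end{equation}
with $\nu_t$ positive. As $t\to\infty$, $\psi_t\to\Psi_0$ in $L^2$. The convergence is also uniform, because $e^{-H}$ maps $L^2$ boundedly into the bounded continuous functions. In particular the total masses $\psi_t(0)$ converge. For $z_*=(1,2,\dots,N)^T$ and $\delta>0$,
\begin{equation}
(1-e^{-1/2})\;\nu_t\Big(\sum_{i<j}c_{ij}\ge\delta^{-2}\Big)\le\psi_t(0)-e^{\delta^2|z_*|^2/2}\psi_t(\delta z_*).
\end{equation}
The limit of the right side as $t\to\infty$ vanishes as $\delta\to0$. The sequence $\nu_1,\nu_2,\dots$ is therefore tight, and any weak limit point satisfies Eq.~\eqref{mixture}. Applying $e^{-(H-E_0)}$ once more gives a representing measure with positive weight on $\{c_{12}>0\}$.

\subsection{Finite Angular Momentum}
We next show that the ground state with AM $L$ is unique and given by
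\begin{equation}
\Psi_L=\frac{Z^L\,\Psi_0}{\sqrt{N^LL!}},\qquad E_L=E_0+L.
\label{yrast}
\end{equation}
The centre of mass separates as an oscillator of unit frequency. Giving it AM $m'$ costs at least $|m'|$, with equality for exactly one state. It is therefore enough to prove that \emph{relative AM $m\ne0$ costs strictly more than $|m|$}.

Let $\Phi$ be an eigenfunction with energy $E$, unexcited centre of mass and relative AM $m\neq0$. It has Gaussian decay, since $|\Phi|\le Ce^{-H_0}|\Phi|$. By completeness of the oscillator states, $\langle\Phi|fg_0\rangle\ne0$ for some polynomial $f$ with AM $m$ in the relative coordinates and their conjugates. Let $d_f$ be its degree.

Iterating Eq.~\eqref{flow} along a history of duration $t$ gives
\begin{equation}
U_\omega(fg_0)=(U_\omega g_0)\;\mathbb Ef(e^{-t}J_1J_2\cdots z+\xi_\omega),
\end{equation}
with one matrix $J_i$ for each free interval $t_i$. Since $0<J_i\le1$, the covariance of $\xi_\omega$ is at most
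$\sum_ie^{-2(t_1+\dots+t_{i-1})}(1-e^{-2t_i})\le1$.
The polynomial $\mathbb Ef(\,\cdot+\xi_\omega)$ thus has uniformly bounded coefficients. It depends only on the relative coordinates and has AM $m$, so each of its monomials has degree at least $|m|$. Every $J_i$ commutes with the projector $\Pi$ onto ${\bf e}^\perp$. Hence
\begin{equation}
|U_\omega(fg_0)|\le Ce^{-|m|t}(1+|z|)^{d_f}\,(U_\omega g_0)\prod_i\|\Pi J_i\|.
\label{contract}
\end{equation}

For a history of unit duration started from $K=0$, let $\vartheta(\omega)\le1$ be the value of $\|\Pi J\|$ on its last free interval. Both the kicks and the map $K\mapsto K_t$ are operator monotone. So $\vartheta(\omega)$ also bounds this factor for any other initial $K\in\mathcal K$. If every pair is kicked at least once, then $K$ becomes positive definite on ${\bf e}^\perp$ and $\vartheta(\omega)<1$. Such histories have positive measure.

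Consequently the Hilbert--Schmidt operator $V=\int\vartheta(\omega)U_\omega\,d\omega$ has a nonnegative kernel that lies strictly below that of $e^{-H}$ everywhere. Its norm is attained on nonnegative functions, and so $\|V\|<e^{-E_0}$.

Now expand each factor of $(e^{-H})^n$ and use Eq.~\eqref{contract}:
\begin{equation}
e^{-nE}|\langle\Phi|fg_0\rangle|=|\langle\Phi|e^{-nH}(fg_0)\rangle|\le C'e^{-n|m|}\|V\|^n.
\end{equation}
Letting $n\to\infty$ gives $E\ge|m|-\ln\|V\|>E_0+|m|$, which proves Eq.~\eqref{yrast}.

\section{Fragmentation of the ground states \label{frag}}
Equation~\eqref{yrast} does not by itself give the occupations, because $\Psi_0$ is an unknown correlated state that is not confined to the LLL. Our main result bounds them nevertheless.

\emph{For every potential \eqref{class}, every $N\ge2$ and every $L\ge0$, the ground state with AM $L$ satisfies}
\begin{equation}
\rho_1+\dots+\rho_k\le S_k(P)<S_k(b),\qquad k=1,2,\dots
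\label{main}
\end{equation}
\emph{None of the constants $S_k(b)$ can be lowered.}

The last assertion is immediate. When the depth of $v$ tends to zero, $\Psi_L$ tends to the normalized state $Z^Lg_0$, whose occupations are given by Eq.~\eqref{binom}. The first inequality is Eq.~\eqref{rhoP}. We now prove the second.

\subsection{The Generating Function}
Let $|w|=1$ and $R=\mathrm{diag}(w,1,\dots,1)$, and abbreviate
\begin{equation}
u=1-w,\qquad \Delta=u\bar u=u+\bar u.
\end{equation}
Then $\sum_mP(m)w^m=\int\overline{\Psi_L(z)}\,\Psi_L(Rz)\,dz$. We insert Eq.~\eqref{mixture} in both factors, with matrices $K$ and $K'$, and put $M(w)=1+(K+R^\dagger K'R)/2$. Wick's theorem gives
\begin{equation}
\int\bar Z^L({\bf e}^TRz)^Le^{-z^\dagger Mz}\,dz=\frac{\pi^NL!}{\det M}\,({\bf e}^TRM^{-1}{\bf e})^L.
\end{equation}
Therefore
\begin{equation}
\sum_mP(m)w^m=\int F(w)\,d\varpi(K,K'),\qquad
F(w)=\frac{\det M(1)}{\det M(w)}\left(\frac{{\bf e}^TRM(w)^{-1}{\bf e}}N\right)^L,
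\label{average}
\end{equation}
where $d\varpi=\pi^Nd\nu(K)\,d\nu(K')/\det M(1)$ has total mass $\|\Psi_0\|^2=1$.

To evaluate $F$ we separate the first particle from the others. Let $h_j=c_{1j}/2$ and $h'_j=c'_{1j}/2$ for $j=2,\dots,N$, and let $\one$ be the vector of $N-1$ ones. Then
\begin{equation}
M(w)=\begin{pmatrix}1+\one^T(h+h')&-(h+wh')^\dagger\\-(h+wh')&G^{-1}\end{pmatrix}.
\end{equation}
The matrix $G$ is real, positive definite and independent of $w$. Its entries are nonnegative, by the same Neumann series as before. The identity $M(1){\bf e}={\bf e}$ implies
\begin{equation}
G\one+Gh+Gh'=\one.
\label{sumrule}
\end{equation}
Define the nonnegative numbers
\begin{equation}
\al=\one^TGh,\qquad\al'=\one^TGh',\qquad q=h^TGh',\qquad\Lambda=1+\al+\al'.
\end{equation}
Equation~\eqref{sumrule} gives $\one^TG\one=N-\Lambda$, so $1\le\Lambda<N$. It also gives the Schur complement
\begin{equation}
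1+\one^T(h+h')-(h+wh')^\dagger G(h+wh')=\Lambda+q\Delta.
\end{equation}
Hence $\det M(w)=(\Lambda+q\Delta)/\det G$, and block inversion yields
\begin{align}
{\bf e}^TRM^{-1}{\bf e}&=N-\Lambda+\frac{(w+\al+w\al')(1+\al+\bar w\al')}{\Lambda+q\Delta}\nonumber\\
&=N-\Lambda+\frac{\Lambda^2-\Lambda u-\al\al'\Delta}{\Lambda+q\Delta}.
\end{align}
The two matrices thus enter through only two numbers:
\begin{equation}
F(w)=\frac{(1-\eta u-\kappa\Delta)^L}{(1+\tau\Delta)^{L+1}},\qquad
\tau=\frac q\Lambda,\qquad\kappa=\frac{\al\al'-(N-\Lambda)q}{N\Lambda}.
\label{F}
\end{equation}
For $\tau=\kappa=0$ this is the generating function of $b$.

The attractive sign of the interaction confines these numbers to the range
\begin{equation}
\tau\ge0,\qquad-(1-2\eta)\,\tau\le\kappa\le\frac{(1-\eta)^2}4.
\label{range}
\end{equation}
For the upper bound, use $q\ge0$, $\al\al'\le(\Lambda-1)^2/4$ and $(\Lambda-1)^2/\Lambda\le(N-1)^2/N$. The lower bound is equivalent to
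\begin{equation}
(1-\al-\al')\,q\le\al\al',
\label{network}
\end{equation}
which is trivial if $\al+\al'\ge1$. Otherwise, note that $(Gh)_j\le\al$ and $(Gh')_j\le\al'$ for each $j$. By Eq.~\eqref{sumrule}, $(G\one)_j\ge1-\al-\al'$. It follows that $\al=h^TG\one\ge(1-\al-\al')\sum_jh_j$, while $q\le\al'\sum_jh_j$. These two estimates give Eq.~\eqref{network}.

Two further properties will be needed. For $N=2$ the matrix $G$ is a number, and $\kappa=0$. Also, $q\ge h_2G_{22}h_2'$, so $\tau>0$ on a set of positive $\varpi$ measure.

\subsection{Comparison with the Binomial Law}
We show that each $F$ generates a probability distribution $p_F\prec b$, and that all the inequalities are strict when $\tau>0$.

For $x\ge0$, the functions $1/(1+xu)$ and $1/(1+x\bar u)$ generate geometric distributions on the nonnegative and the nonpositive integers, respectively. Since
\begin{equation}
(1+xu)(1+x\bar u)=1+x(1+x)\Delta,
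\end{equation}
the function $1/(1+\tau\Delta)$ also generates a probability distribution. Its support is infinite if $\tau>0$.

\paragraph{The case $\kappa\ge0$.}
If $\kappa=0$, the numerator of $F$ generates $b$. If $\kappa>0$, then $N\ge3$, and the numerator generates a sum of $L$ independent steps with values in $\{-1,0,1\}$. The Appendix proves that this sum has a distribution majorized by $b$ whenever $\eta\le1/3$ and $\kappa\le(1-\eta)^2/4$. The denominator of $F$ is a further convolution, so fact (i) gives the claim.

\paragraph{The case $\kappa<0$.}
Now the numerator of $F$ need not have nonnegative coefficients. Define $\tau_1=x(1+x)$, with $x>0$, by $(1-\eta)^2\tau_1=-\kappa$. Equation~\eqref{range} ensures that $\tau_1\le\tau$. Multiplying out, one checks that
\begin{equation}
1-\eta u-\kappa\Delta=\big[(1-\eta)(1+xu)+\eta w\big]\big[(1-\eta)(1+x\bar u)+\eta\big].
\end{equation}
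Thus $F=F_1F_2$, with
\begin{align}
F_1&=\sum_{j=0}^Lb(j)\,\frac{w^j}{(1+xu)^{j+1}},\\
F_2&=\frac1{1+x\bar u}\left(1-\eta+\frac\eta{1+x\bar u}\right)^L
\left(\frac{\tau_1}\tau+\frac{1-\tau_1/\tau}{1+\tau\Delta}\right)^{L+1}.
\end{align}
Each factor of $F_2$ generates a probability distribution, and the first has infinite support.

Let $T(m,j)$ be the coefficient of $w^m$ in $w^j/(1+xu)^{j+1}$. This is the photon-number kernel of a quantum-limited amplifier, known from majorization arguments in quantum optics \cite{GarciaPatron}. It is nonnegative and $\sum_mT(m,j)=1$. Moreover, as power series in $w$,
\begin{equation}
\sum_{j\ge0}\frac{w^j}{(1+xu)^{j+1}}=\frac1{(1+x)(1-w)},
\end{equation}
so $\sum_jT(m,j)\le1/(1+x)$. Fact (ii) applied to $F_1$, followed by fact (i), gives the claim.

Finally, convexity and Eq.~\eqref{average} give $S_k(P)\le\int S_k(p_F)\,d\varpi<S_k(b)$. This completes the proof of Eq.~\eqref{main}.

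\subsection{Dependence on the Size of the Cloud}
A second bound becomes stronger than Eq.~\eqref{main} when the cloud is small. Let $Y=(z_2+\dots+z_N)/(N-1)$, and let $d^2=\langle|z_1-Y|^2\rangle$ be the mean square distance of one particle from the centre of the others. By Eq.~\eqref{yrast}, $d$ does not depend on $L$. We show that, for $L\ge1$,
\begin{equation}
\rho_1\le d\,\sqrt N\,\frac{\Gamma(L+\frac12)}{L!}\le\frac d{\sqrt\Lper}.
\label{size}
\end{equation}

The argument adapts Hardy's proof of Carlson's inequality. Write $z_1=re^{i\varphi}$ and fix $r,z_2,\dots,z_N$. For $\delta>0$,
\begin{equation}
\int_0^{2\pi}\frac{d\varphi}{\delta^2+|z_1-Y|^2}
=\frac{2\pi}{\sqrt{(\delta^2+r^2+|Y|^2)^2-4r^2|Y|^2}}\le\frac\pi{\delta\max(r,|Y|)}.
\end{equation}
Since $|Z|/N\le\max(r,|Y|)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\frac1{2\pi}\left|\int_0^{2\pi}e^{-im\varphi}\Psi_L\,d\varphi\right|^2
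\le\frac1{2\delta}\int_0^{2\pi}\frac{\delta^2+|z_1-Y|^2}{|Z|/N}\,|\Psi_L|^2\,d\varphi.
\end{equation}
Integration over the remaining variables turns the left side into $P(m)$. On the right side, $Z$ and $z_1-Y$ are independent, and $\langle N/|Z|\rangle=\sqrt N\,\Gamma(L+\frac12)/L!$. The choice $\delta=d$, together with $\Gamma(L+\frac12)^2\le\Gamma(L)\Gamma(L+1)$, proves Eq.~\eqref{size}.

Thus, at any fixed $N$ and $L\ge1$, every occupation tends to zero if the cloud shrinks to a point.

\section{Stability of the ground states and fragmentation near collapse \label{stability}}
To reach the contact interaction of strength $-\la/(N-1)$, we take
\begin{equation}
v(r)=-\frac\la{N-1}\,\frac{N^{2\beta}}{2\pi}\,e^{-N^{2\beta}r^2/2},\qquad0<\beta<\frac34,
\end{equation}
and let $N\to\infty$ with $L/N\to\Lper>0$. The Gross--Pitaevskii (GP) functional is
\begin{equation}
\mathcal E[\phi]=\frac12\int\left(|\nabla\phi|^2+r^2|\phi|^2-\la|\phi|^4\right)d\rb,\qquad\|\phi\|=1.
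\end{equation}
Let $Q$ be the Townes profile, the positive radial decaying solution of $-\nabla^2Q+Q=Q^3$. Put $Q_0=Q/\|Q\|$ and $\la_c=\|Q\|^2/2\simeq5.85$. We use the following published results on the non-rotating gas.

(a) For normalized $\phi$ one has $\int|\nabla\phi|^2\ge\la_c\int|\phi|^4$, and both sides equal $1$ for $\phi=Q_0$ \cite{Weinstein}. The functional $\mathcal E$ attains its minimum $\epsilon_{\rm GP}(\la)$ for $\la<\la_c$ and is unbounded below for $\la>\la_c$ \cite{GuoSeiringer}.

(b) For $\la<\la_c$, $E_0/N\to\epsilon_{\rm GP}(\la)$. If the positive minimizer $\phi$ is unique, the density matrix of $\Psi_0$ tends to $|\phi\rangle\langle\phi|$ in trace norm (Theorem 1 of Ref.~\cite{LNR}).

(c) The positive minimizer is unique for $\la$ close to $\la_c$ \cite{GLW}. As $\la\uparrow\la_c$, the function $\tilde\phi(\rb)=\s\phi(\s\rb)$ tends to $Q_0$ in $L^2$ \cite{GuoSeiringer}, where
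\begin{equation}
\s=\left(\frac{2(\la_c-\la)}{\int r^2Q^2\,d\rb}\right)^{1/4}.
\label{sigma}
\end{equation}

Equation~\eqref{yrast} and (b) give
\begin{equation}
\lim_{N\to\infty}\frac{E_L}N=\epsilon_{\rm GP}(\la)+\Lper\qquad(\la<\la_c).
\label{energyGP}
\end{equation}
For $\la>\la_c$, product trial states for $E_0$ show that $E_L/N\to-\infty$. The critical coupling is therefore $\la_c$ for every $\Lper$.

\paragraph{Natural orbitals and occupations.}
Take any $\la<\la_c$ for which $\phi$ is unique. By rearrangement, $\phi$ is radial and decreasing. In one-particle coordinates, $a^\dagger=z/2-\partial_{\bar z}$ creates a co-rotating oscillator quantum. Let $D(\zeta)=\exp(\zeta a^\dagger-\bar\zeta a)$, and let $D'(\zeta')$ be the displacement operator of the counter-rotating mode. For real $s$, $D(s)\phi(x,y)=e^{isy}\phi(x-s,y)$.

A displacement of one particle factorizes into a displacement of the centre-of-mass mode by $\zeta/\sqrt N$ and an operator on the relative coordinates. The states $\Psi_L$ and $\Psi_0$ differ only by $L$ quanta in that mode. Their density matrices $\gamma_L$ and $\gamma_0$ thus obey
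\begin{equation}
\mathrm{Tr}[\gamma_LD(\zeta)D'(\zeta')]=\mathrm L_L(|\zeta|^2/N)\,\mathrm{Tr}[\gamma_0D(\zeta)D'(\zeta')],
\end{equation}
where $\mathrm L_L$ is the Laguerre polynomial. The prefactor tends to the Bessel function $J_0(2\sqrt\Lper|\zeta|)$. This is the average of $\exp(\zeta\bar\zeta_0-\bar\zeta\zeta_0)$ over the circle $|\zeta_0|=\sqrt\Lper$. By (b), the right side therefore tends to the characteristic function of the average of $D(\zeta_0)|\phi\rangle\langle\phi|D(\zeta_0)^\dagger$ over that circle.

Pointwise convergence of characteristic functions to that of a state implies convergence in trace norm \cite{Cushen}. The average over the circle is an average over rotations, so
\begin{equation}
\gamma_L\to\sum_{m\in\mathbb Z}|\phi_m\rangle\langle\phi_m|,
\end{equation}
where $\phi_m$ is the component with AM $m$ of $e^{i\sqrt\Lper y}\phi(x-\sqrt\Lper,y)$. Each sector thus contains at most one macroscopically occupied orbital, with occupation $n_m=\|\phi_m\|^2$.

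Using $D(-\sqrt\Lper)D(\sqrt\Lper e^{i\theta})=e^{i\Lper\sin\theta}D(\sqrt\Lper(e^{i\theta}-1))$ and the radial symmetry of $\phi$, we obtain
\begin{equation}
n_m=\frac1{2\pi}\int_{-\pi}^\pi e^{i(\Lper\sin\theta-m\theta)}\;
\mathcal C\Big(2\sqrt\Lper\,\sin\frac\theta2\Big)\,d\theta,
\label{nm}
\end{equation}
where
\begin{equation}
\mathcal C(s)=\langle\phi|D(s)|\phi\rangle=\int\phi(x,y)\,\phi(x-s,y)\cos(sy)\,dx\,dy.
\end{equation}

\paragraph{Approach to the collapse.}
Let
\begin{equation}
f_Q(k)=\frac1{2\pi}\int dy\left|\int Q_0(x,y)\,e^{-ikx}\,dx\right|^2
\end{equation}
be the distribution of one momentum component in the Townes profile. We show that, at fixed $\Lper>0$,
\begin{equation}
\lim_{\la\uparrow\la_c}\ \sup_{m\in\mathbb Z}
\left|\frac{\sqrt\Lper}\s\,n_m-f_Q\!\left(\frac{\s(m-\Lper)}{\sqrt\Lper}\right)\right|=0.
\label{profile}
\end{equation}

Substituting $\theta=\s t/\sqrt\Lper$ in Eq.~\eqref{nm} gives
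\begin{equation}
\frac{\sqrt\Lper}\s\,n_m=\frac1{2\pi}\int e^{-it\s(m-\Lper)/\sqrt\Lper}A_\s(t)\,dt,
\end{equation}
where $A_\s(t)=e^{i\Lper(\sin\theta-\theta)}\,\mathcal C(2\sqrt\Lper\sin\frac\theta2)$ for $|\theta|\le\pi$, and $A_\s=0$ otherwise. We have $|A_\s|\le1$. By (c), $A_\s(t)$ converges pointwise to
\begin{equation}
A_0(t)=\int Q_0(x,y)\,Q_0(x-t,y)\,dx\,dy=\int e^{ikt}f_Q(k)\,dk.
\end{equation}
Equation~\eqref{profile} follows if the convergence also holds in $L^1$, so it remains to control the tails.

By (a), with the trial function $\s^{-1}Q_0(\rb/\s)$,
\begin{equation}
\frac12\int r^2\phi^2\,d\rb\le\epsilon_{\rm GP}\le\s^2\int r^2Q_0^2\,d\rb.
\end{equation}
The second moment of $\tilde\phi$ is thus bounded uniformly in $\s$. The function $B(t)=\int\tilde\phi(x,y)\tilde\phi(x-t,y)\,dx\,dy$ is even and decreasing in $|t|$, so $|A_\s(t)|\le B(2t/\pi)$. By the Cauchy--Schwarz inequality,
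\begin{equation}
\int_{|t|>t_0}B\,dt\le2\int dy\left(\int\tilde\phi\,dx\right)\left(\int_{|x|>t_0/2}\tilde\phi\,dx\right)
\le4\sqrt{\frac\pi{t_0}}\int(1+x^2)\,\tilde\phi^2\,d\rb.
\end{equation}
The tails are uniformly small, which proves Eq.~\eqref{profile}.

Since $Q_0>0$, the continuous function $f_Q$ is largest at $k=0$. The limiting condensate fraction is therefore
\begin{equation}
\max_mn_m=\frac{f_Q(0)}{\sqrt\Lper}\left(\frac{2(\la_c-\la)}{\int r^2Q^2\,d\rb}\right)^{1/4}[1+o(1)].
\label{law}
\end{equation}
The dependence on the width and on $\Lper$ is the same as in the finite-$N$ bound \eqref{size}.

\section{Comparison with earlier results \label{compare}}
Reference~\cite{Wilkin} derived the binomial law in degenerate perturbation theory. By Eq.~\eqref{main}, that law is the exact boundary of what is possible at any coupling. In particular, the von Neumann and R\'enyi entropies of $\gamma$ have their infimum at vanishing attraction. For large $N$,
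\begin{equation}
\limsup_{N\to\infty}\rho_1\le\max_m\frac{e^{-\Lper}\Lper^m}{m!},
\end{equation}
however the potential \eqref{class} depends on $N$. The right side is below one for every $\Lper>0$ and is at most $1/e$ for $\Lper\ge1$. For our class of potentials, this proves the absence of complete condensation proposed in Ref.~\cite{Wilkin}, with the best constant.

The Poisson weights used in Ref.~\cite{Jackson} follow from Eq.~\eqref{nm} at $\la=0$, where $\mathcal C(s)=e^{-s^2/2}$. Expanding $\mathcal C$ to second order gives, in general,
\begin{equation}
\sum_m(m-\Lper)^2n_m=\frac\Lper2\int\left(|\nabla\phi|^2+r^2\phi^2\right)d\rb.
\end{equation}
This exceeds the Poisson variance $\Lper$ as soon as $\la>0$.

The BMF state of Ref.~\cite{Tsatsos} has $\rho_1=1-2/N$ for $L\gtrsim2\sqrt N$. For the example $N=L=12$ considered there, this is about $0.83$. The exact ground state has $\rho_1<(11/12)^{11}\simeq0.384$ at every coupling. The BMF occupations therefore do not persist at the many-body level.

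At large $N$ the BMF energy per particle is $(1+\Lper)\sqrt{1-\la/[2\pi(1+\Lper)]}$, with critical coupling $2\pi(1+\Lper)$. The exact values are Eq.~\eqref{energyGP} and $\la_c\simeq5.85$. The extra factor $1+\Lper$ comes from the common width of the BMF orbitals. In that ansatz the core cannot shrink without also compressing the distant orbital that carries the AM.

\section{Discussion and conclusions \label{conclusions}}
We have shown that a rotating attractive Bose gas is more fragmented at finite coupling than at infinitesimal coupling, for every $N$ and $L$ [Eq.~\eqref{main}]. Rotation leaves the collapse threshold unchanged. The collapse, on the other hand, drives every occupation to zero [Eqs.~\eqref{size} and \eqref{law}]. The physical reason is that a cloud of width $\s$ has a momentum spread of order $1/\s$. On an orbit of radius $\sqrt\Lper$, its particles are therefore spread over about $\sqrt\Lper/\s$ values of the AM.

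These statements concern the laboratory-frame density matrix in an isotropic trap. They are compatible with condensation in the frame of the centre of mass \cite{Pethick}. In Eq.~\eqref{law}, the limit $N\to\infty$ is taken before $\la\uparrow\la_c$.

The non-strict form of Eq.~\eqref{main} passes to any limit of potentials \eqref{class} in which the ground states converge in norm. Our proof does not cover attractive potentials outside this class, such as a square well. A natural question is whether $Z^L\Psi$ has occupations majorized by $b$ for every rotation-invariant $\Psi$ with unexcited centre of mass. This is related to majorization problems for beam splitters with Fock-state inputs \cite{Gagatsos}, and we leave it open.

\appendix
\section{An inequality for three-step random walks}
\emph{Let $0<\eta\le1/3$ and $0\le\kappa\le(1-\eta)^2/4$. Then the distribution generated by $(1-\eta u-\kappa\Delta)^L$ is majorized by $b$.}

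We show that each $S_k$ is nonincreasing in $\kappa$. Varying a sum of Bernoulli variables at fixed mean in this way goes back to Hoeffding \cite{Hoeffding}. We may assume $L\ge1$ and, by continuity, $0<\kappa<(1-\eta)^2/4$. Write
\begin{equation}
c(w)=1-\eta u-\kappa\Delta=c_-w^{-1}+c_0+c_+w,
\end{equation}
with $c_-=\kappa$, $c_+=\eta+\kappa$ and $c_0=1-\eta-2\kappa$. The assumptions give
\begin{equation}
c_0>c_+>c_->0,\qquad c_0^2-4c_+c_-=(1-\eta)^2-4\kappa>0,
\end{equation}
where the first inequality follows from $c_0-c_+>(1-3\eta)(1+\eta)/4$.

Let $p(m)$ and $q(m)$ be the coefficients of $w^m$ in $c^L$ and $c^{L-1}$. They are positive for $|m|\le L$ and $|m|\le L-1$, respectively. The zeros of $c$ are real, so Newton's inequalities \cite{HLP} apply. They show that $p$ and $q$ are log-concave. More precisely, with $r_m=q(m+1)/q(m)$,
\begin{equation}
r_m\,\frac{L+m}{L-1-m}\quad\text{is nonincreasing for }-(L-1)\le m\le L-2.
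\label{newton}
\end{equation}
Comparing coefficients in $Lc^L-w(c^L)'=Lc^{L-1}(c_0+2c_-/w)$ gives
\begin{equation}
\frac{(L-m)\,p(m)}{q(m)}=L\,(c_0+2c_-r_m),\qquad|m|\le L-1.
\label{ratio}
\end{equation}
This expression is also nonincreasing in $m$.

For $k\ge2L+1$ we have $S_k(p)=1$, so let $k\le2L$. Since $p$ is unimodal, $S_k(p)$ is its sum over an interval $[i,j]\subset[-L,L]$ with $j-i+1=k$ and
\begin{equation}
p(m)\ge\max\{p(i-1),p(j+1)\},\qquad i\le m\le j.
\label{top}
\end{equation}
As a maximum of finitely many polynomials in $\kappa$, $S_k(p)$ is continuous and piecewise polynomial. We have $\partial_\kappa p(m)=L[q(m+1)-2q(m)+q(m-1)]$. Hence, wherever the derivative exists,
\begin{equation}
\partial_\kappa S_k(p)=L\,(d_{i-1}-d_j),\qquad d_m=q(m)-q(m+1).
\end{equation}
We must show that $d_{i-1}\le d_j$. This is clear if $d_{i-1}\le0\le d_j$, and two cases remain.

\paragraph{The case $d_{i-1}>0$.}
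We first check that $j\le L-1$. The sequence $(c_-/c_+)^{m/2}q(m)$ is even and log-concave, so $q$ is nondecreasing on $m\le0$. Hence $0\le i-1\le L-1$, and
\begin{equation}
p(i-1)\ge c_+^{\,i-1}c_0^{\,L-i+1}>c_+^L=p(L).
\end{equation}
By Eq.~\eqref{top}, the interval cannot contain $L$.

Equations~\eqref{ratio} and \eqref{top} now give
\begin{equation}
q(m)\ge\frac{L-m}{L-i+1}\,q(i-1),\qquad i\le m\le j.
\label{qlower}
\end{equation}
For $m=i$ this says that $d_{i-1}\le q(i-1)/(L-i+1)$.

Next, $r_{i-1}<1$ and Eq.~\eqref{newton} imply $r_j\le(L-1-j)/(L-i)$. This also holds for $j=L-1$, where $r_j=0$. Thus $1-r_j\ge k/(L-i)$, and Eq.~\eqref{qlower} with $m=j$ yields
\begin{equation}
d_j=q(j)(1-r_j)\ge\frac{q(i-1)}{L-i+1}\cdot\frac{(L-j)\,k}{L-i}\ge\frac{q(i-1)}{L-i+1}\ge d_{i-1}.
\end{equation}
Here we used $(L-j)k\ge(L-j)+k-1=L-i$.

\paragraph{The case $d_j<0$.}
Then $|j+1|\le L-1$, so $p(j+1)>c_-^L=p(-L)$. By Eq.~\eqref{top}, $i\ge-L+1$. The reflection $m\to-m$ exchanges $c_+$ and $c_-$ and turns this case into the previous one, with the right endpoint at most $L-1$. The argument from Eq.~\eqref{qlower} onwards did not use the ordering of $c_+$ and $c_-$, so it applies again and gives $d_{i-1}\le d_j$.

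Thus $S_k(p)$ is nonincreasing in $\kappa$. At $\kappa=0$ it equals $S_k(b)$, which proves the inequality.

\end{document}
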